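# Ionization of Rydberg atoms in a low frequency field: exact asymptotics of the classical threshold and its resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the classical ionization threshold of the one-dimensional hydrogen atom leaves its static value $F_0^{st}$ at small relative frequency $s_0$. From the exact equations of motion we prove that the relative decrease is $(3^5\pi^6/2^{17})s_0^2\ln^2s_0\,(1+o(1))$, outside a set of frequencies of density zero. Below this threshold the electron stays bound for all time. At each rational ratio $p/q$ of the mean orbital frequency to the field frequency, the threshold has a dip of explicit shape and of depth proportional to $q^{-2}$. The probability of ionization at one field maximum follows a square-root law and tends to $1/\sqrt3$ at the static threshold.

## 1. Introduction

Much of the microwave ionization of Rydberg atoms is described by a classical one-dimensional model (see [1] for a review). Its parameters are the relative field strength $F_0=Fn_0^4$ and the relative frequency $s_0=\omega n_0^3$, where $n_0$ is the initial principal quantum number. For small $s_0$, adiabatic invariance of the action leads to the static threshold $F_0^{st}=2^{10}/(3\pi)^4\simeq0.1298$ [2–4]. Kaulakys and Vilutis [5,6] treated this region with the Kepler map, which is derived to first order in the field. They found the constant threshold $0.1279$ for $s_0\lesssim0.1$, and a chaos border at higher frequencies. Low frequency resonances of quantum origin were analysed in [7].

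To our knowledge, the rate at which the classical threshold approaches $F_0^{st}$ has not been determined. Arnold's theorem on perpetual adiabatic invariance [8] holds at a fixed distance from the separatrix. The theory of separatrix crossing [9] assumes that the separatrix area changes at a nonzero rate. At the threshold, however, the orbit touches the separatrix just when this area is stationary.

Here we analyse this tangency and prove that the threshold is

$$F_0^c=F_0^{st}\left(1-Y_c\,\gamma\,s_0^2\ln^2s_0\right),\qquad \gamma=\frac{3^5\pi^6}{2^{17}}\simeq1.78, \tag{1}$$

where $Y_c\to1$ away from resonances. We also find the limit of $Y_c$ at the resonances.

We use the collision map of Ortega [10], to which Zhao [11] applied KAM theory for deeply bound orbits. Near the barrier it becomes a separatrix map in the sense of [12]. Our use of the small twist theorem [13] follows Ortega's averaged and resonant variants [14]. Describing resonance peaks by level curves that touch a separatrix is an idea known from weakly perturbed systems [15].

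## 2. Equations of motion and dynamics

### 2.1. The model

The electron moves on $x>0$ in the field $F\chi(\omega t)\cos\omega t$. The fixed envelope $\chi(\tau)$ is smooth and nondecreasing, vanishes for large negative $\tau$, and equals 1 precisely for $\tau\ge-3\pi/2$. The first full maximum is thus at $t=0$. Measuring length in units of $F^{-1/2}$ and time in units of $F^{-3/4}$, we have

$$\ddot x=-x^{-2}+f(\epsilon t),\qquad f(\tau)=\chi(\tau)\cos\tau,\qquad \epsilon=\omega F^{-3/4}. \tag{2}$$

At a collision the electron is reflected with the same energy $E=\dot x^2/2-1/x-fx$. This is the usual regularization [10,11]. Initially the atoms have action $J_0=2\pi n_0F^{1/4}$ and uniformly distributed orbital phase. Then $F_0=(J_0/2\pi)^4$ and $s_0=\epsilon F_0^{3/4}$.

We call an atom *ionized* once it reaches $x=2$, twice the distance of the barrier at the field maximum. A closed curve in phase space that lies in $x<2$ encloses only states with $x<2$, and trajectories do not cross. Hence each $\epsilon$ has a critical value of $J_0$: below it no atom is ever ionized, and above it some are. This value defines $F_0^c$.

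In a constant field $f$, the orbit with turning point $x_+$ has period

$$T=\sqrt2\,x_+^{3/2}\int_0^1\left[\frac{v}{(1-v)(1-fx_+^2v)}\right]^{1/2}dv, \tag{3}$$

and $dT/dE>0$. For $f=1$ the barrier is at $x=1$, $E=-2$, with instability exponent $\lambda=\sqrt2$. The separatrix has action $S=8\sqrt2/3$, so that $F_0^{st}=(S/2\pi)^4$. The logarithmic expansion of the elliptic integral (3) gives, with a constant $B>0$,

$$-2-E=w\,[1+O(Tw^{1/2})],\qquad w=w(T):=Be^{-\lambda T}. \tag{4}$$

For $f(\tau)<1$ the orbit of action $S$ lies in $x<1$. Let $T_*(\tau)$ be its period. We define $a,L,\kappa,\Phi$ by

$$a=\frac{S\epsilon^2}{8},\qquad w(L)=aL,\qquad \kappa=\frac1{\lambda L},\qquad \Phi=\frac1\epsilon\int_0^{2\pi}\frac{d\tau}{T_*(\tau)}. \tag{5}$$

Thus $L\sim\sqrt2\ln(1/\epsilon)$, and $\Phi$ is the ratio of the mean orbital frequency to the field frequency. We describe the initial state by $\eta_0$ or by $Y$:

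$$J_0=S-aL^2\left(\eta_0+\tfrac1{12}\right),\qquad F_0=F_0^{st}(1-Y\gamma s_0^2\ln^2s_0). \tag{6}$$

We have $4aL^2/S\sim\epsilon^2\ln^2\epsilon$ and $\epsilon^2\sim(3\pi)^6s_0^2/2^{15}$. Therefore $Y=1+12\eta_0+o(1)$ for bounded $\eta_0$.

### 2.2. The exact map

An *arc* is the motion between consecutive collisions $t<t'$. Put $m=(t+t')/2$, $T=t'-t$ and $\tau=\epsilon m$. If $x>\xi$ are two solutions of (2), their difference $y$ satisfies

$$\ddot y=\xi^{-2}-x^{-2}\ge2y/x^3. \tag{7}$$

Hence an arc is determined by its end times. Its action is

$$h=\int_t^{t'}\left(\frac{\dot x^2}2+\frac1x+fx\right)du=\int_t^{t'}\left(\frac3{2x}+\frac{fx}2\right)du,$$

and $\partial_th=E(t)$, $\partial_{t'}h=-E(t')$.

**Lemma 1.** *Let $x_0\le2$ be an arc in a constant field $f_0\in[-1,1]$, with $f_0x_0^2\le1$, action $h_0$, and duration $T$ bounded away from zero. For every small continuous complex function $\phi$, the field $f_0+\phi$ has an arc $x=x_0(1+O(|\phi|_\infty))$ with the same end times. Its action is analytic in $\phi$, is $O(T)$, and satisfies*

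$$h=h_0+\int x_0\phi\,du+O(T|\phi|_\infty^2). \tag{8}$$

*All constants are independent of $T$.*

*Proof.* The equation for $y=x-x_0$ is

$$\mathcal Ly:=-\ddot y+2x_0^{-3}y=-\phi+\left[(x_0+y)^{-2}-x_0^{-2}+2yx_0^{-3}\right].$$

We have $\mathcal Lx_0=3x_0^{-2}-f_0\ge2x_0^{-2}$. By the maximum principle, applied on subintervals exhausting the arc, $\mathcal L^{-1}$ takes functions bounded by $x_0^{-2}$ to functions bounded by $x_0/2$. The bracket is $x_0^{-2}O(|y/x_0|^2)$. The equation is therefore an analytic contraction in the norm $\sup|y/x_0|$, uniformly in $T$.

The second expression for $h$ gives analyticity and the bound $O(T)$. Stationarity of the action gives the linear term in (8), and Cauchy's estimate gives the remainder. ∎

By scaling, the action for duration $\alpha T$ and field $f(u)$ is $\alpha^{1/3}$ times the action for duration $T$ and field $\alpha^{4/3}f(\alpha u)$. Taking $\alpha$ complex and near 1 extends Lemma 1 to $T$ in a sector around the positive axis. Near the arcs of Lemma 1, $h$ is thus analytic in $(\tau,T,\epsilon)$ for small $|\epsilon T|$. During the switch-on it is smooth. By time reversal it is even in $\epsilon$.

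Let $1-\psi(v)$ be the separatrix solution that leaves a collision at $v=0$, and put $\psi_j=\int_0^\infty v^j\psi\,dv$. In particular, $\psi_0=\int_0^1\sqrt{x/2}\,dx=S/8$. The function

$$g=h-\int_t^{t'}(1+f)\,du+\epsilon^2(\psi_1T-\psi_2) \tag{9}$$

generates the same motion as $h$. From now on $m$ is counted from the nearest full maximum of the field.

**Lemma 2.** *Let $\delta=|\tau|+|\epsilon T|$ be small, $|w|\le C\delta^2$, $|T|\le C|\ln\delta|$ and $|\mathrm{Im}\,T|\le2$. Then*

$$g=S+a\left(m^2+\tfrac14T^2\right)-w/\lambda+\rho,\qquad \rho=O(\delta^{8/3}). \tag{10}$$

*Proof.* Apply (8) with $f_0=1$ and $\phi=-\epsilon^2(m+u)^2/2+O(\delta^4)$, $|u|\le T/2$. This gives

$$h-\int(1+f)\,du=h_0-2T+\frac{\epsilon^2}2\int(1-x_0)(m+u)^2du+O(T\delta^4).$$

For real $T$, the relation $h_0'=-E$ and (4) give $h_0-2T=S-w/\lambda+O(Tw^{3/2})$.

By (7), the difference between the separatrix and $x_0$ increases along the first half of the arc. It is therefore at most $1-x_+=O(w^{1/2})$. Hence the last integral equals $\psi_0(2m^2+T^2/2)-2\psi_1T+2\psi_2$, up to a polynomial in $m$ with coefficients $O(T^3w^{1/2})$.

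These remainders are analytic in $T$ and grow at most polynomially in the sector. By the two-constants theorem, their exponential bounds extend to $|\mathrm{Im}\,T|\le2$ with an arbitrarily small loss in the exponent. Thus $\rho=O(|T|\delta^4+\delta^2|w|^{1/3}+|w|^{4/3})$. ∎

Let $\Delta$ denote the difference, and a bar the mean, over two consecutive arcs. Continuity of time and energy at a collision gives the exact map

$$\Delta m=\bar T,\qquad \Delta g_T=\overline{g_m}. \tag{11}$$

Put $J=g-Tg_T$. By (11), $\Delta J=\Delta g-\overline{g_m}\Delta m-\overline{g_T}\Delta T$, which is the error of the trapezoidal rule. Therefore

$$\Delta J=-\frac12\int_0^1v(1-v)\,\frac{d^3}{dv^3}\,g(m+v\Delta m,\,T+v\Delta T)\,dv. \tag{12}$$

At $\epsilon=0$ and fixed $\tau$, $J$ is the action $J^0(\tau,T)$ of the orbit in the constant field $f(\tau)$. Near a maximum, (10) gives

$$J=S+am^2-\tfrac14aT^2-w(T+1/\lambda)+O(\delta^{5/2}). \tag{13}$$

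### 2.3. Motion between the field maxima

Fix a large integer $R$. In the *outer region* $|m|\ge RL/2$, for $T$ near $T_*$, we use the coordinates $\theta,\eta$ defined by

$$\theta=\int_0^m\frac{du}{T_*(\epsilon u)},\qquad aL^2\left(\eta+\tfrac1{12}\right)=S-J-\frac a6\left(T+\frac1\lambda\right)^2. \tag{14}$$

When the origin of $m$ moves to the next maximum, $\theta$ decreases by $\Phi$.

**Lemma 3.** *Let an arc have $|\eta|\le M$ and $|\mathrm{Im}\,\theta|\le1$. For large $R$ and small $\epsilon$, it can be continued in both directions across its component of the outer region. With a fixed origin of $\theta$, the quantities $\eta_n$ and $\theta_n-n$ vary there by at most $C\kappa/R+o(\kappa)$, where $C$ depends only on $M$. In $|\tau|\ge\tau_0>0$ they change by $O(\epsilon)$ per step and by $o(\kappa)$ in total. The same holds for real arcs during the switch-on.*

*Proof.* We make the estimates while $|\eta|\le M+1$ and $|\mathrm{Im}\,\theta|\le2$. The estimates then show that these bounds persist. Fix a small $\tau_0$.

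*The region $|\tau|\ge\tau_0$.* Here $g_{TT}\ne0$ and $g_m=O(\epsilon)$. So (11) has a solution with $\Delta T=O(\epsilon)$, and (12) gives $\Delta J=O(\epsilon^3)$. Over $O(1/\epsilon)$ steps, $\eta$ changes by $O(\kappa^2)$. Since $J-J^0=O(\epsilon^2)$, we have $T-T_*=O(\epsilon^2L^2)$, and therefore $\Delta\theta=1+O(\epsilon^2L^2)$.

*The region $|\tau|\le\tau_0$.* Here $\delta\asymp|\tau|$ and $|\mathrm{Im}\,m|=O(L)$. Put $\beta=L^2/|m|^2+|\tau|^{1/2}$. Equation (13) gives

$$w(T+1/\lambda)=am^2(1+O(\beta)). \tag{15}$$

In particular $|T|\asymp|\ln|\tau||$ and $|T|=O(L)$. We estimate derivatives of $\rho$ by Cauchy's formula, on discs of radius proportional to $|m|$ in $m$ and of fixed radius in $T$.

The second equation of (11) becomes

$$\Delta w=2at\,(1+O(|\tau|^{1/2})),$$

where $t=m+T/2$ is the collision time. Since $at/w=O(T/m)$ is small, Rouché's theorem gives the next arc, with $\Delta T=O(T/m)$.

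The quadratic terms of (10) do not contribute to (12). The remainder contributes $O(\delta^{8/3}|T/m|^3)=O(\epsilon^2T^2\beta/|m|)$. The exponential contributes

$$-\tfrac1{12}\lambda^2\bar w\,\Delta T^3\,(1+O(\Delta T^2)).$$

Up to factors $1+O(\beta)$, we have $\lambda^2\bar w^2\Delta T^2=4a^2t^2$. Averaging (15) over the two arcs gives, to the same accuracy, $at^2=\bar w(\bar T+1/\lambda)$. Hence

$$\Delta J=-\frac a6\,\Delta(T+1/\lambda)^2+O(\epsilon^2T^2\beta/|m|).$$

The first term cancels in $\eta$. Summing the second with the density of steps $dm/T$, we find that $\eta$ varies by $O(\kappa/R^2+\kappa^2)$.

For the phase, note that $J$ is even in $\epsilon$ at fixed $\tau,T$. By (13), $J-S=O(\tau^2)$ on the disc $|\epsilon|\le|\tau/T|$. Cauchy's estimate gives $J-J^0=O(\epsilon^2T^2)$. Since $|\partial_TJ^0|\asymp|\tau|^2$, it follows that $T-T_*=O(L^2/m^2)$.

Equation (13) at $\epsilon=0$ also shows that the first two $m$-derivatives of $T_*$ are $O(1/m)$ and $O(1/m^2)$. The trapezoidal rule and $\Delta m=\bar T$ then give

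$$\Delta\theta=1+O\big(L^2/|Tm^2|\big).$$

These errors sum to $O(\kappa/R+\kappa^2)$, because $|T|\asymp L$ for $|m|\le L^4$. ∎

Before the field is switched on, $J=J_0+O(\epsilon^2)$. By Lemma 3, the atoms therefore reach the field minimum $\epsilon t=-\pi$ with $\eta=\eta_0+o(1)$, and with $\theta$ asymptotically uniform modulo 1.

### 2.4. Passage through a maximum

For $|m|=O(L)$ put $\mu=m/L$, $r=w/(aL)$ and $\hat T=T/L=1-\kappa\ln r$. By Lemma 2, up to errors $O(\epsilon^{1/2})$, equations (11), (13) and (14) become

$$\mu_{n+1}-\mu_n=\tfrac12(\hat T_n+\hat T_{n+1}),\qquad r_{n+1}-r_n=2\mu_n+\hat T_n, \tag{16}$$

$$\eta+\tfrac1{12}=r(\hat T+\kappa)-\mu^2+\tfrac14\hat T^2-\tfrac16(\hat T+\kappa)^2. \tag{17}$$

Equation (13) at $\epsilon=0$ gives $L/T_*=1+\kappa\ln\mu^2+O(\kappa^2(1+|\ln\mu^2|^2))$. Hence

$$\theta=\mu+\kappa\int_0^\mu\ln v^2\,dv+O(\kappa^2).$$

Let $(\theta,\eta)$ now denote the incoming coordinates, with $\theta$ reduced modulo 1 to $[-\frac12,\frac12]$. Number the arcs near the maximum by $n=-R,\dots,R$. Then

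$$\mu_n=\theta+n+O(\kappa),\qquad r_n=\eta+(\theta+n)^2+O(\kappa),$$

as long as the preceding $r_n$ stay away from zero. All of them are positive in the domain

$$\mathcal D=\{\eta>-\|\theta\|^2\},$$

where $\|\cdot\|$ is the distance to the nearest integer.

The next lemma treats negative $r$. For a collision at a time $t=O(L)$, define $r$ from the energy by $aLr=at-(E+1+f-\epsilon^2\psi_1)$. Since $\partial_tg=at-w+O(\delta^{8/3})$, this agrees with $w/(aL)$ up to $O(\epsilon^{1/2})$.

**Lemma 4.** *Let $r$ be bounded. If $r\ge\kappa^2$, the electron returns along an arc described by (16), with $x<2$. If $r\le-\kappa^2$, it is ionized.*

*Proof.* The first statement follows from Lemmas 1 and 2 and the intermediate value theorem.

For the second, compare the solution $x$ with the arc $\xi$ of duration $4L$ that starts at the same time. This arc has $r=O(\epsilon^{1/2})$, so the energy of $x$ is larger by at least $aL\kappa^2/2$. At a small time $u$ after a collision, $\partial x/\partial E\asymp u^{4/3}$ and is positive. After a fixed short time, $y=x-\xi$ is therefore increasing and exceeds a fixed multiple of $\epsilon^2\kappa$.

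While $x\le2$, (7) gives $\ddot y\ge y/4$. Since $\epsilon^2\kappa\,e^{2L}\to\infty$, the electron reaches $x=2$ within the time $4L$. ∎

For $\eta>0$ and $\sigma=\sqrt\eta$, define

$$W(\theta,\eta)=\frac{4\pi}3\sigma^3+\frac1{\pi^2}\sum_{k\ge1}\frac{1+2\pi k\sigma}{k^3}\,e^{-2\pi k\sigma}\cos2\pi k\theta. \tag{18}$$

Differentiation gives

$$W_\eta=\ln\left(2\cosh2\pi\sqrt\eta-2\cos2\pi\theta\right). \tag{19}$$

Hence $W$ extends analytically to $\mathcal D$ and continuously to its boundary.

**Proposition.** *The map $\mathcal R$ from one field minimum to the next is*

$$\theta'=\theta-\Phi-\kappa W_\eta+o(\kappa)\pmod 1,\qquad \eta'=\eta+\kappa W_\theta+o(\kappa). \tag{20}$$

*This holds on every compact subset of $\mathcal D$, with any fixed number of derivatives. The map has the intersection property, and the corresponding trajectories lie in $x<2$.*

*Proof.* Insert (16) into (17). The first three terms of (17) change by the error of the trapezoidal rule for $\int\hat T\,dr$. Including the last term, we get

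$$\Delta\eta=\kappa\left[\tfrac12\Delta r\,\ln(r_nr_{n+1})-\int_{r_n}^{r_{n+1}}\ln v\,dv+\tfrac13\ln\frac{r_{n+1}}{r_n}\right]+O(\kappa^2).$$

We sum this, and the first equation of (16), over the $2R$ steps. A prime on a sum means that its two end terms are halved. With $r_n=\eta+(\theta+n)^2$,

$$\begin{aligned}
\theta_R-\theta_{-R}-2R&=-\kappa\Big[{\sum_{|n|\le R}}'\ln r_n-\int_{\theta-R}^{\theta+R}\ln v^2\,dv\Big]+o(\kappa),\\
\eta_R-\eta_{-R}&=\kappa\Big[{\sum_{|n|\le R}}'2(\theta+n)\ln r_n-\int_{r_{-R}}^{r_R}\ln v\,dv+O(1/R)\Big]+o(\kappa).
\end{aligned}\tag{21}$$

The brackets converge as $R\to\infty$, uniformly near compact subsets of $\mathcal D$. We compute their limits for $\eta>0$ by Poisson summation. At $k\ne0$, the Fourier transform of $\ln(\eta+v^2)$ is $-e^{-2\pi|k|\sigma}/|k|$. At $k>0$, that of $2v\ln(\eta+v^2)$ is $ie^{-2\pi k\sigma}(1+2\pi k\sigma)/(\pi k^2)$. Also $\int_{\mathbb R}\ln(1+\eta/v^2)\,dv=2\pi\sigma$. The limits are therefore $W_\eta$ and $W_\theta$, and by analyticity this holds throughout $\mathcal D$.

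Add the outer contributions from Lemma 3. Letting first $\epsilon\to0$ and then $R\to\infty$ gives (20) on a complex neighbourhood of the compact set. Cauchy's estimates give the derivatives.

It remains to make sense of reducing $\theta$ modulo 1. Near a field minimum, one step of (11) is $O(\epsilon)$-close, with derivatives, to the shift $(\theta,\eta)\mapsto(\theta+1,\eta)$. Interpolate with a cutoff function between the identity near one end of a unit interval of $\theta$ and the composition of this step with the inverse shift near the other. This changes the coordinates by $O(\epsilon)$ and makes the step exactly the shift. The quotient is an annulus of trajectories, on which $\mathcal R$ acts.

The Poincaré–Cartan integral is the same for a closed curve around this annulus and for its image. The two curves must therefore intersect. The bound $x<2$ follows from Lemma 1. ∎

**Theorem 1.** *Let $\epsilon\to0$ with $Y$ fixed. The fraction of atoms ionized at the first full maximum tends to*

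$$P(Y)=\begin{cases}0,&Y\ge1,\\ \sqrt{(1-Y)/3},&-2\le Y\le1,\\ 1,&Y\le-2.\end{cases} \tag{22}$$

*In particular, at $F_0=F_0^{st}$ it tends to $1/\sqrt3$.*

*Proof.* Here $\eta_0\to\eta=(Y-1)/12$. Discard the finitely many phases for which some $\eta+(\theta+n)^2$ vanishes. If $\eta+\|\theta\|^2>0$, the atom survives by the Proposition. Otherwise Lemma 4 applies at the first negative $r_n$. For $-\frac14\le\eta\le0$, the ionized phases have measure $2\sqrt{-\eta}$. ∎

### 2.5. The threshold for unlimited time

If $\Phi$ is within $O(\kappa)$ of an integer, the small changes in (20) accumulate. They follow the flow

$$\dot\theta=-K_\eta,\qquad \dot\eta=K_\theta,\qquad K=W+\nu\eta,$$

where $\nu$ is the detuning in units of $\kappa$. We first describe this flow.

The function $K$ is even and periodic in $\theta$, and $K_{\eta\eta}=\sum_n[\eta+(\theta+n)^2]^{-1}>0$. By (19), $K_\eta$ increases from $-\infty$ at the boundary of $\mathcal D$ to $+\infty$. Also $K_\theta=-\int_\eta^\infty W_{\eta\theta}\,d\eta<0$ for $0<\theta<\frac12$. Thus $\min_\eta K$ decreases on $[0,\frac12]$. Each level curve has a *lower branch*, where $K_\eta<0$, and an *upper branch*, where $K_\eta>0$, wherever these exist.

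Taking the real part of (18) at $\sigma=i\theta$ gives the boundary values

$$K_b(\theta):=K(\theta,-\theta^2)=-\nu\theta^2+\frac1{2\pi^2}\sum_{k\ge1}\frac{1+\cos4\pi k\theta+2\pi k\theta\sin4\pi k\theta}{k^3}.$$

Consequently,

$$K_b'(0)=0,\qquad K_b''=-2\nu-8\pi\theta\cot2\pi\theta. \tag{23}$$

Put

$$c_s=\min_{\eta\ge0}K(0,\eta),\qquad c_b=\min_{0\le\theta\le1/2}K_b(\theta).$$

By (23), $c_b=K(0,0)$ exactly when $\nu\le-2$. The difference $c_b-c_s$ is continuous and strictly decreasing in $\nu$. It is positive at $\nu=-2$ and tends to $-\infty$ as $\nu\to\infty$. It therefore has one zero $\nu_*>-2$. Define

$$\eta_*(\nu)=\begin{cases}\text{the smaller root of }K(0,\eta)=c_b,&\nu<\nu_*,\\ \text{the larger root of }K(\tfrac12,\eta)=c_s,&\nu>\nu_*.\end{cases} \tag{24}$$

Then $\eta_*=0$ for $\nu\le-2$, and $\eta_*>0$ otherwise. The flow has two properties.

**(i)** *There are bands of closed level curves around $\mathcal D$, on which $K_\eta\ne0$, whose highest points are arbitrarily close to $\eta_*$.*

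For $\nu<\nu_*$, take the lower branches of levels just below $c_b$. They exist for all $\theta$, because the level lies between $c_s$ and $c_b$, and they are highest at $\theta=0$. For $\nu>\nu_*$, take the upper branches of levels just above $c_s$. They are highest at $\theta=\frac12$.

**(ii)** *If $\eta_*>0$, there are trajectories that start arbitrarily close to the height $\eta_*$ and reach the boundary at a point with $0<\theta<\frac12$ and $K_b'(\theta)<0$.*

Choose a regular value $c$ of $K_b$. For $\nu<\nu_*$, take $c$ just above $c_b$ and start on the lower branch at $\theta=0$. For $\nu>\nu_*$, take $c$ just below $c_s$ and start on the upper branch at $\theta=\frac12$. This second trajectory turns onto the lower branch at a small positive $\theta$. In both cases $\theta$ then increases until $K_b(\theta)=c$ for the first time.

**Theorem 2.** *Let $\epsilon\to0$ along a sequence, and define $Y_c$ by (1).*

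*(a) If $\|q\Phi\|/\kappa\to\infty$ for every integer $q\ge1$, then $Y_c\to1$. This holds outside a set of values of $1/\epsilon$ of density zero.*

*(b) If $(q\Phi-p)/\kappa\to\nu\ne\nu_*$, where $q$ is fixed and the integers $p=p(\epsilon)$ are coprime to $q$, then*

$$Y_c\to1+12\,\eta_*(\nu)/q^2. \tag{25}$$

*(c) Over all frequencies, $\liminf Y_c=1$ and $1<\limsup Y_c=1+12\sup_\nu\eta_*(\nu)<6$.*

*Proof.* Theorem 1 gives $\liminf Y_c\ge1$.

For stability we use the small twist theorem [13,14]. Consider a smooth map of an annulus with the intersection property,

$$\varphi'=\varphi+\alpha+\kappa[\Omega(I)+u_1(\varphi,I)],\qquad I'=I+\kappa u_2(\varphi,I),$$

where $\Omega$ is a fixed smooth function with $\Omega'\neq0$. The theorem gives an integer $l$ and a number $d>0$, independent of $\alpha$ and of $\kappa\in(0,1]$, with the following property. If $u_1,u_2$ have $C^l$ norms below $d$, the map has an invariant curve around the annulus.

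An invariant curve of a power of $\mathcal R$ generates a time-periodic tube of trajectories in $x<2$. Atoms whose $\eta$ lies above the curve are inside this tube and are never ionized.

*Part (a).* Work in $\eta_1\le\eta\le2\eta_1$, with any fixed $\eta_1>0$. The vector field $X=(-W_\eta,W_\theta)$ has mean $\langle X\rangle=(-2\pi\sqrt\eta,0)$ over $\theta$. Let $X_N$ be its Fourier sum of order $N$, and solve

$$U(\theta-\Phi,\eta)-U(\theta,\eta)=\kappa(X_N-\langle X\rangle).$$

For fixed $N$, the hypothesis gives $U=o(1)$ with all derivatives. Conjugation by $\mathrm{id}+U$ turns (20) into

$$(\theta,\eta)\mapsto(\theta-\Phi-2\pi\kappa\sqrt\eta,\ \eta)+\kappa(X-X_N)+o(\kappa).$$

For large $N$ the small twist theorem applies. Since $\eta_1$ is arbitrary, $Y_c\to1$.

The hypothesis holds outside the set where $\|q\Phi\|<\kappa^{1/2}$ for some $q\le\kappa^{-1/4}$. Since $\Phi$ is proportional to $1/\epsilon$, this set has local density $O(\kappa^{1/4})$ in $1/\epsilon$.

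*Part (b), stability.* By (20) and (18),

$$\mathcal R^q=\mathrm{id}+\kappa(-\partial_\eta K_q,\ \partial_\theta K_q)+o(\kappa), \tag{26}$$

$$K_q=\sum_{j=0}^{q-1}W(\theta+j/q,\eta)+\nu\eta=q^{-2}K(q\theta,q^2\eta).$$

The domain rescales in the same way. So (i) and (ii) hold for $K_q$, with $\eta_*/q^2$ in place of $\eta_*$.

On a band from (i), the period $\oint d\theta/|K_\eta|$ has a nonzero derivative with respect to the level, because $K_{\eta\eta}>0$. In the action-angle variables of $K_q$, the map (26) therefore satisfies the small twist theorem. This gives $\limsup Y_c\le1+12\eta_*/q^2$.

*Part (b), ionization.* We may assume $\eta_*>0$. Take a trajectory from (ii) that ends at $(\theta_b,-\theta_b^2)$, with $0<\theta_b<1/(2q)$. The orbits of (26) are Euler polygons for the flow. Hence a small fixed open set of atoms near its starting point enters any prescribed neighbourhood of its end point within $O(1/\kappa)$ periods. We must follow these atoms across the boundary, where the Proposition does not apply directly.

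In this neighbourhood, only the central arc of every $q$-th passage has a small $r_n$. Let $t$ be the collision that starts this arc, and let $r$ be its value in Lemma 4. Put

$$\tilde\theta=t/L+\tfrac12,\qquad \tilde z=(\tilde\theta,\ r-\tilde\theta^2).$$

The point $\tilde z$ is determined by the earlier arcs, whose $r_n$ stay away from zero. The computation in the Proposition therefore gives $\tilde z=z+\kappa Z(z)+o(\kappa)$, where $z=(\theta,\eta)$ and $Z$ is continuous across the boundary.

While $r\ge\kappa^2$, the second-order terms neglected in deriving (21) are $O(\kappa^2\ln^2\kappa)$. Thus (26) remains valid with the derivatives of $K_q$ evaluated at $\tilde z$. The steps are $o(1)$ and $Z$ is continuous, so $\tilde z$ has the same increment as $z$, up to $o(\kappa)$. Over $q$ periods,

$$\Delta r=\kappa\,(\partial_\theta K_q-2\tilde\theta\,\partial_\eta K_q)+o(\kappa).$$

By (21), the terms containing $\ln r$ cancel in this combination. It is continuous up to the boundary, where it equals $K_b'(q\tilde\theta)/q<0$.

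Hence $r$ decreases by at least a fixed multiple of $\kappa$ every $q$ periods. Starting from a small value $r=r_{\rm in}$, the total displacement of $\tilde\theta$ is $O(r_{\rm in}|\ln r_{\rm in}|)+o(1)$. The atom therefore stays in the neighbourhood until $r<\kappa^2$.

The collision map preserves $dt\,dE$. At each maximum, the layer $|r|\le\kappa^2$ has area $O(\kappa^2aL^2)$. Over $O(1/\kappa)$ maxima these areas sum to $o(aL^2)$, while our set of atoms has area of order $aL^2$. Some atoms therefore reach $r<-\kappa^2$, and Lemma 4 shows that they are ionized. By Lemma 3, their $\eta_0$ is as close to $\eta_*/q^2$ as we please. This proves (25).

*Part (c).* Every sequence has a subsequence satisfying (a) or (b), if we allow $\nu=\nu_*$. At $\nu_*$, the upper branches still give an upper bound on $Y_c$, with $\eta_*(\nu_*+0)$ in place of $\eta_*$. Every real $\nu$ occurs with $q=1$. This proves the two equalities.

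For $\nu\ge-2$, $\eta_*$ is at most the larger root $\eta$ of $K(\frac12,\eta)=c_s$. Using $c_s\le K(0,0)$ and $W_\eta(\frac12,\eta)>2\pi\sqrt\eta$, we get

$$\frac{4\pi}3\eta^{3/2}-2\eta\le W(0,0)-W(\tfrac12,0)=\frac{7\zeta(3)}{4\pi^2}<0.22.$$

The left side exceeds $0.29$ for $\eta\ge5/12$. Hence $\sup\eta_*<5/12$. ∎

## 3. Conclusion

In the exact classical dynamics, the low frequency threshold lies below the static one by an amount of order $s_0^2\ln^2s_0$, for every sufficiently small $s_0$. The logarithm appears because the critical orbit lingers at the barrier for a time $L\sim\sqrt2\ln(1/\epsilon)$, during which the field changes by a fraction of order $\epsilon^2L^2$. The constant offset of 1.5% found in [5,6] is thus a property of the first-order map. The result does not depend on the shape of the smooth envelope.

For almost all frequencies, the threshold for unlimited time coincides, to this order, with the onset of ionization at a single maximum. At resonances, successive maxima act coherently and produce the dips (25). The threshold is determined to this order along every resonant sequence except those at the jump $\nu=\nu_*$, where we have only bounds.

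These results concern the classical one-dimensional atom, with ionization understood as passage over the barrier. They are asymptotic, and the expansion parameter $\kappa$ is only logarithmically small. They neither confirm nor exclude the change of mechanism at $s_0\simeq0.1$ reported in [5,6].
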